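\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\newtheorem{lemA}{Lemma}
\renewcommand{\thethmA}{\Alph{thmA}}
\renewcommand{\thelemA}{\Alph{lemA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf p}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Mean field equations with quantized singularities]{A sharp uniqueness criterion for bubbling solutions of mean field equations with quantized singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular mean field equations, bubbling solutions, quantized sources, uniqueness, non-simple blowup}

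\begin{abstract}
We study bubbling solutions of singular mean field equations on a compact Riemann surface when the blowup points may include quantized sources. Under three explicit conditions on the $2$-jet of the coefficient at the blowup points, bubbling solutions exist, are unique and are non-degenerate. If the $2$-jet allows blowup and one of the conditions fails, then uniqueness fails for a generic $C^2$ coefficient with that $2$-jet. We also determine exactly the strengths for which the theorems of Wu--Zhang and Bartolucci--Yang--Zhang remain true without an additional hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the local uniqueness of blowup solutions of the singular mean field equation
\begin{equation}\label{m-equ}
\Delta_g v+\rho\bigg(\frac{he^v}{\int_M he^v\,d\mu}-1\bigg)=\sum_{i=1}^N4\pi\gamma_i(\delta_{q_i}-1)\quad\text{in }M.
\end{equation}
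Here $(M,g)$ is a closed connected Riemann surface with a smooth metric of area one, $h\in C^2(M)$ is positive, $\rho>0$, the points $q_i$ are distinct and $\gamma_i\in(-1,\infty)\setminus\{0\}$. Solutions that differ by a constant are identified. The equation arises in the study of conical metrics \cite{troy}, of point vortices \cite{clmp} and of self-dual gauge theories \cite{bt1}. A source is called \emph{quantized} if $\gamma_i$ is a positive integer.

Building on Lin--Yan \cite{lin-yan}, Bartolucci, Jevnikar, Lee and Yang \cite{bjly1} proved uniqueness of bubbling solutions at regular blowup points. Blowup at non-quantized sources was treated by Wu--Zhang \cite{wu-zhang} and in \cite{bjly2}. Bartolucci--Yang--Zhang \cite{byz1,byz2} then covered all combinations of regular points and non-quantized sources for $h\in C^5$, and proved non-degeneracy; see also \cite{wu-zou}. These works exclude blowup at a quantized source, where the limit profile need not be radial and may even split into several bubbles \cite{kuo-lin,bt2}. The uniqueness results that we know in that case concern $-\Delta v=\lambda V|x|^{2\alpha}e^v$ in a disc. Chen--Li--Li--Wei \cite{cllw} treat constant $V$. Guo--Lv \cite{guo-lv} treat $\alpha=1$, for two solutions that are assumed to have a simple profile and very close parameters. Our goal is to settle the quantized case, left open in \cite{wu-zhang}, with conditions that are both sufficient and necessary.

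\smallskip

Let $G$ be the Green's function, $-\Delta_gG(\cdot,p)=\delta_p-1$, $\int_MG(\cdot,p)\,d\mu=0$. Let $R(x,p)=G(x,p)+\frac1{2\pi}\log\operatorname{dist}(x,p)$, and write $G\nu$ for the potential of a measure $\nu$. Adding $4\pi\sum\gamma_iG(\cdot,q_i)$ and a suitable constant to $v$, we turn \eqref{m-equ} into
\begin{equation}\label{r-equ}
\Delta_gu+He^u=\rho,\qquad H=h\prod_{i=1}^Ne^{-4\pi\gamma_iG(\cdot,q_i)}.
\end{equation}
The measure of a solution is $\nu=He^ud\mu$; its mass is $\rho$. A solution is \emph{non-degenerate} if $\Delta_g+He^u$ has trivial kernel, that is, if the linearization of \eqref{m-equ} annihilates only constants.

Fix distinct points $\bp=(p_1,\dots,p_m)$. Put $\alpha_j=\gamma_i$ if $p_j=q_i$, and $\alpha_j=0$ if $p_j$ is not a source. Set
\begin{gather*}
n_j=1+\alpha_j,\qquad n_*=\max_jn_j,\qquad \nu_*=8\pi\sum_jn_j\delta_{p_j},\qquad\rho_*=8\pi\sum_jn_j,\\
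I_0=\{j:n_j=1\},\qquad I_Q=\{j:n_j\in\{2,3,\dots\}\}.
\end{gather*}
We assume throughout that $n_*\ge1$. A sequence of solutions \emph{bubbles at} $\bp$ if its measures converge weakly to $\nu_*$. We say that \emph{uniqueness holds at} $\bp$ if any two sequences that bubble at $\bp$ and have the same parameters $\rho_k$ coincide for large $k$.

To state the results, take a holomorphic coordinate $z$ centered at $p_j$ and isometric there. With $dA$ the Lebesgue measure, define $\ell_j\in C^2$ by
\[
He^{G\nu_*}d\mu=|z|^{-2n_j-2}e^{\ell_j(z)}dA .
\]
Writing $\partial=\partial/\partial z$ and $K$ for the Gauss curvature, we set
\begin{align*}
\Lambda_j&=\Delta\ell_j(0)=\Delta_g\log h(p_j)+\rho_*-4\pi\textstyle\sum_i\gamma_i-2K(p_j),\\
Q_j&=4\big(\partial^2\ell_j+(\partial\ell_j)^2\big)(0)\ \text{ if }n_j=2,\qquad Q_j=0\ \text{ otherwise},\\
L(\bp)&=\sum_{n_j=n_*}\Lambda_je^{\ell_j(0)/n_*}.
\end{align*}
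The numbers $\ell_j(0)$, $\Lambda_j$ and $|Q_j|$ do not depend on the coordinate. For $x=(x_j)_{j\in I_0}$ let
\[
f^*(x)=\sum_{j\in I_0}\Big[\log H(x_j)+4\pi R(x_j,x_j)+4\pi\!\!\sum_{l\in I_0\setminus\{j\}}\!\!G(x_j,x_l)+8\pi\sum_{l\notin I_0}n_lG(x_j,p_l)\Big].
\]
This is the Kirchhoff--Routh function, including the interaction with all the sources. Conditions on $f^*$ are void if $I_0=\emptyset$.

We call $\bp$ \emph{admissible} if $\nabla f^*(\bp)=0$ and $|Q_j|\le|\Lambda_j|$ for all $j\in I_Q$. Our three conditions are:
\begin{itemize}
\item[(N1)] $\det D^2f^*(\bp)\neq0$;
\item[(N2)] $|Q_j|<|\Lambda_j|$ for every $j\in I_Q$;
\item[(N3)] $\cL(\bp)\neq0$.
\end{itemize}
Here $\cL=L$ if $n_*\ne2$. If $n_*=2$ and (N2) holds, then
\[
\cL(\bp)=\sum_{n_j=2}\Theta(|Q_j/\Lambda_j|)\,\Lambda_je^{\ell_j(0)/2},
\]
where
\[
\Theta(\tau)=\frac2\pi\min_{s\ge0}\big(J_2(s)-\tau s\big),\qquad J_n(\beta)=\frac1\pi\int_\C\frac{|w+\beta|^{2/n}}{(1+|w|^2)^2}\,dA(w).
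\]
The function $\Theta$ is positive and non-increasing on $[0,1)$, and $\Theta(0)=1$. At a source with $\alpha_j\ge2$, condition (N2) just says $\Lambda_j\ne0$.

\begin{thm}\label{thm-1}
If $\bp$ is not admissible, no sequence of solutions bubbles at $\bp$. If $\bp$ is admissible and {\rm(N1)--(N3)} hold, then uniqueness holds at $\bp$. More precisely, when $(\rho-\rho_*)\cL(\bp)$ is positive and small, \eqref{m-equ} has a non-degenerate solution $v_\rho$, and $v_\rho$ bubbles at $\bp$ as $\rho\to\rho_*$. Every sequence $(\rho_k,v_k)$ bubbling at $\bp$ satisfies $(\rho_k-\rho_*)\cL(\bp)>0$ and $v_k=v_{\rho_k}$ for large $k$.
\end{thm}

No assumption is made on the profile of the solutions or on $\nabla\ell_j(0)$ at the sources. For $I_Q=\emptyset$ and $n_*>1$ we recover \cite[Theorem 1.1]{byz1}, with $C^2$ in place of $C^5$.

Our second result is the converse. Let $\mathcal H$ be the set of positive $C^2$ functions having the same $2$-jets as $h$ at $p_1,\dots,p_m$. It is complete for the $C^2$ distance between logarithms.

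\begin{thm}\label{thm-2}
Suppose that $\bp$ is admissible and that one of {\rm(N1)--(N3)} fails. Then for every coefficient in a residual subset of $\mathcal H$ there are $\rho_k\to\rho_*$ such that \eqref{m-equ} with $\rho=\rho_k$ has $k$ distinct non-degenerate solutions, all of which bubble at $\bp$ as $k\to\infty$.
\end{thm}

Thus, for admissible $\bp$, uniqueness holds for all coefficients in $\mathcal H$ if and only if (N1)--(N3) hold. One might hope that for smooth $h$ the hypotheses of \cite{byz1} suffice for all strengths. The next theorem gives the exact range in which they do.

\begin{thm}\label{thm-3}
Fix $(M,g)$, the sources and $\bp$, with $n_*>1$. The implication
\[
L(\bp)\ne0\ \text{ and }\ \det D^2f^*(\bp)\ne0\quad\Longrightarrow\quad\text{uniqueness holds at }\bp
\]
is true for all positive $h\in C^\infty(M)$ if and only if either $I_Q=\emptyset$, or $I_Q=\{j\}$ with $\alpha_j\ge2$ and $\alpha_j>\alpha_l$ for all $l\ne j$.
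\end{thm}

In particular, for a single blowup point with $\alpha_1>0$ the implication is true exactly when $\alpha_1\ne1$. Condition (N2) cannot be dropped for analytic data either.

\begin{thm}\label{thm-4}
Let $M$ be the round sphere, with sources $\gamma_1=\gamma_2=4$ at the poles $p_1,p_2$. There is a positive real-analytic $h$ with $L(\bp)\neq0$ for which a sequence $\rho_k\to\rho_*$ carries whole circles of solutions bubbling at $\bp$.
\end{thm}

For an individual $h$ violating (N1)--(N3), uniqueness depends on more than the $2$-jet, and we do not decide it. For instance, for smoother $h$ a global quantity can replace $L$ when $n_*=1$ \cite{bjly1,byz1}.

Our arguments also apply to the Dirichlet problem in a smooth bounded planar domain,
\begin{equation}\label{d-equ}
\Delta v+\rho\frac{he^v}{\int_\Omega he^v\,dA}=\sum_{i=1}^N4\pi\gamma_i\delta_{q_i}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
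\end{equation}

\begin{thm}\label{thm-5}
Theorems \ref{thm-1}--\ref{thm-3} hold for \eqref{d-equ}, with $q_i,p_j\in\Omega$, with weak convergence on $\overline\Omega$, with $G$ the Dirichlet Green's function, and with $\Lambda_j=\Delta\log h(p_j)$.
\end{thm}

Instead of estimating the difference of two solutions, we show that all bubbling solutions solve a system of matching equations to which the contraction principle applies. Reductions of this type go back to \cite{bp,dkm,egp}, and the leading term of $\rho-\rho_*$ at non-quantized points is due to Chen--Lin \cite{cl1,cl2}. For $\alpha=1$ in the disc, the threshold in (N2) and the corresponding reduced equation were found by D'Aprile--Wei--Zhang \cite{dwz1,dwz2}. That splitting at a source with $\alpha_j\ge2$ forces $\Lambda_j=0$ is the Laplacian vanishing theorem of Wei--Zhang \cite{wei-zhang}; the exceptional role of $\alpha_j=1$ is noted in \cite{dwz2}. We give a short proof of the form we need. It uses Pohozaev identities for the vector fields $z^{1-l}\partial$, arranged like the loop equations of a Coulomb gas. The field with $l=2$ is also used in \cite{guo-lv}.

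\smallskip

Section \ref{s-pre} collects known results and splits the equation into local pieces. Section \ref{s-loc} solves the local problems. In Section \ref{s-poh} we use Pohozaev identities to find the profile of an arbitrary bubbling sequence. Theorems \ref{thm-1} and \ref{thm-2} are proved in Sections \ref{s-1} and \ref{s-2}, and the remaining theorems in Section \ref{s-3}.

\section{Preliminaries}\label{s-pre}

We write $\Gamma F=-\frac1{2\pi}\log|\cdot|*F$ and identify measures with their densities.

\subsection{Known results}

\begin{thmA}[\cite{bm,li,bt1,bmo}]\label{thm-A}
Let $n>0$ and $-\Delta v_k=F_k:=|y|^{2n-2}W_ke^{v_k}$ in a domain $D\subset\C$, with $\int_DF_k$ and $\|\log W_k\|_{C^1(D)}$ bounded. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $v_k$ is locally bounded.
\item[(ii)] There is a finite, possibly empty, set $S$ of blowup points such that $v_k\to-\infty$ locally uniformly in $D\setminus S$ and $F_k\rightharpoonup\sum_{a\in S}\mm_a\delta_a$, with $\mm_a\ge4\pi\min(1,n)$.
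\end{itemize}
If in {\rm(ii)} the oscillation of $v_k$ is locally bounded in $D\setminus S$, then $\mm_a=8\pi$ for $a\ne0$ and $\mm_a=8\pi n$ for $a=0$.
\end{thmA}

For $b=(\lambda,\beta)$ with $\lambda>0$ and $\beta\in\C$, where $\beta=0$ if $n$ is not an integer, put
\[
U_b=\log\frac{8n^2\lambda^2}{(\lambda^2+|y^n-\beta|^2)^2},\qquad F_b=|y|^{2n-2}e^{U_b},\qquad Z_0=-\tfrac12\lambda\partial_\lambda U_b .
\]
If $n$ is an integer, let $Z_1,Z_2$ be the derivatives of $U_b$ in $\re\beta$ and $\operatorname{Im}\beta$. Terms involving $Z_1,Z_2$ are to be omitted when $n$ is not an integer.

\begin{lemA}\label{lem-A}
The solutions of $\Delta v+|y|^{2n-2}e^v=0$ in $\C$ with finite mass are the $U_b$ \cite{chen-li,pt}. The bounded solutions of $\Delta\varphi+F_b\varphi=0$ in $\C$ are spanned by the $Z_i$ \cite{cl1,cl2,dem}, \cite[Lemma 2.1]{byz1}.
\end{lemA}

We have $\int F_b=8\pi n$ and $\Gamma F_b=U_b-\log(8n^2\lambda^2)$. Differentiating in $b$ gives $\int F_bZ_i=0$ and
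\begin{equation}\label{GZ}
\Gamma(F_bZ_0)=Z_0+1,\qquad\Gamma(F_bZ_i)=Z_i\quad(i=1,2).
\end{equation}
The $Z_i$ are orthogonal in $L^2(F_b\,dA)$. At infinity $Z_0\to-1$ and $Z_1,Z_2\to0$.

\subsection{Splitting the equation}

The substitution $z\to z+cz^{i+1}$ adds $2(i-n_j)\re(cz^i)+O(|z|^{i+1})$ to $\ell_j$. Using it with $i=1,2$, we choose the coordinates so that for $j\notin I_0$
\begin{equation}\label{normal}
\ell_j=\ell_j(0)+P_j+o(|z|^2),\qquad P_j(z)=\tfrac14\big(\Lambda_j|z|^2+\re(Q_jz^2)\big).
\end{equation}
Fix $r$ so that the coordinate discs $B_{3r}$ around the $p_j$ are disjoint and contain no source except possibly the center. In them, $H\,d\mu=|z|^{2n_j-2}h_j\,dA$ with $0<h_j\in C^2$. Let $\chi_j$ be a radial cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$. Let $\chi_0=1-\sum\chi_j$, and let $M_0$ be $M$ with the discs $B_r$ removed. Take $\kappa\in(0,1)$ so small that $\psi\mapsto G(H\psi)$ maps $L^\infty$ boundedly into $C^\kappa(M)$, and set
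\[
\mathcal B=C^\kappa(M_0)\times\prod_{j=1}^mC^2(\overline B_{2r})\ \ni\ \theta=(\theta_0,\theta_1,\dots,\theta_m).
\]
For a measure $\nu_l$ on $\operatorname{supp}\chi_l$, let $T_l\nu_l$ have as components the restrictions of $G\nu_l$, except that for $l\ge1$ the $l$-th component is $G\nu_l-\Gamma\nu_l$. We use three facts:
\begin{itemize}
\item $\psi\mapsto T_0(\chi_0H\psi)$ is bounded from $C^\kappa(M_0)$ to $\mathcal B$, by Schauder estimates;
\item for $l\ge1$, $T_l$ is bounded from $L^\infty$ to $\mathcal B$;
\item $z\mapsto T_l\delta_z$ is smooth from $B_r$ to $\mathcal B$.
\end{itemize}

Put $t=\exp\int_Mu\,d\mu$. Then \eqref{r-equ} means $u=\log t+G\nu$ and $\nu=tHe^{G\nu}$. In terms of $\nu_l=\chi_l\nu$, this is equivalent to
\begin{equation}\label{system}
\theta=\sum_{l=0}^mT_l\nu_l,\qquad\nu_0=t\chi_0He^{\theta_0},\qquad\nu_j=t|z|^{2n_j-2}V_je^{\Gamma\nu_j},
\end{equation}
where $V_j=\chi_jh_je^{\theta_j}\in C^2_c(\C)$. The parameter $\rho$ is recovered as the total mass.

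Let $\theta^*=\sum8\pi n_jT_j\delta_0$. For $\theta=\theta^*$ we have $V_j=\chi_je^{\ell_j}$. More generally, with the convention that $x_l=0$ for $l\notin I_0$,
\begin{equation}\label{KR}
\nabla\log V_j(x_j)=\nabla_{x_j}f^*(x)\quad(j\in I_0)\qquad\text{if }\ \theta=\textstyle\sum_l8\pi n_lT_l\delta_{x_l}.
\end{equation}

\section{The local problems and the matching equations}\label{s-loc}

When only one point is involved we drop the index $j$. From now on $\beta$ is a variable only for $j\in I_Q$, and $\beta=0$ otherwise.

\subsection{Perturbation of one bubble}

Let $\sigma=n$ if $n\le1$ and $\sigma=n+1$ if $n>1$, so that $\sigma<2n$. Let $Y$ be the space of continuous functions $E$, and $X$ the space of functions $\phi=|y|^{2n-2}\phi_0$ with $\phi_0$ continuous, for which
\[
\|E\|=\sup(1+|y|)^{-\sigma}|E|,\qquad\|\phi\|=\sup(1+|y|)^{3n-\sigma/2}|\phi_0|
\]
are finite. Elements of $X$ are $O(|y|^{-2-(n-\sigma/2)})$ at infinity. Hence
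\begin{equation}\label{pot}
|\Gamma\phi|\le C\|\phi\|\log(2+|y|),\qquad|y||\nabla\Gamma\phi|\le C\|\phi\|\ \text{ for }|y|\ge1,
\end{equation}
and $\Gamma\phi\to0$ at infinity if $\int\phi=0$. Fix $b^*=(1,\beta^*)$, and denote the corresponding $Z_i$ by $Z_i^*$.

\begin{lem}\label{lem-model}
For $(b,E)$ near $(b^*,0)$ there is a unique small $(\phi,c)\in X\times\mathbb R^2$ such that
\begin{equation}\label{model}
F:=F_b(1+E)e^{\Gamma\phi}=F_b+\phi+\sum_{i=1}^2c_i\frac{F_bZ_i}{\int F_bZ_i^2},\qquad\int\phi Z_1^*=\int\phi Z_2^*=0.
\end{equation}
It is smooth in $(b,E)$ and vanishes for $E=0$. With $\mm=\int F$,
\begin{equation}\label{first}
c_i=\int F_bZ_iE+\mathcal R_i,\qquad\mm-8\pi n=-\int F_bZ_0E+\mathcal R_0,
\end{equation}
where $|\mathcal R_i|+|\partial_b\mathcal R_i|\le C\|E\|^2$ and $\|\partial_E\mathcal R_i\|\le C\|E\|$.
\end{lem}

\begin{proof}[\textbf{Proof}]
We have $|y|^{2-2n}F_b=O((1+|y|)^{-4n})$ and $4n-\sigma>3n-\sigma/2$. So by \eqref{pot}, $F$ is a smooth $X$-valued function of $(b,E,\phi)$ for small $\phi$, and $\phi\mapsto F_b\Gamma\phi$ is compact on $X$. The linearization of \eqref{model} at $E=0$, $\phi=0$ is
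\[
\phi-F_b\Gamma\phi+\sum_ic_i\frac{F_bZ_i}{\int F_bZ_i^2}=F_bE .
\]
Multiplying by the $Z_i$ and using \eqref{GZ}, we get $c_i=\int F_bZ_iE$ and $\int\phi=-\int F_bZ_0E$.

If $b=b^*$ and $E=0$, then $c=0$ and $\int\phi=0$. Thus $\Gamma\phi$ solves $\Delta\varphi+F_b\varphi=0$ and vanishes at infinity. By Lemma \ref{lem-A}, $\phi=F_b\Gamma\phi$ is a combination of $F_bZ_1^*$ and $F_bZ_2^*$, so the orthogonality conditions force $\phi=0$. The linearized system is Fredholm of index zero, hence invertible. The implicit function theorem and Taylor's formula in $E$ finish the proof.
\end{proof}

\subsection{The matching equations}

Our unknown is $\zeta=(\theta,x,\lambda,\beta)$, where $x=(x_j)_{j\in I_0}$, $\lambda=(\lambda_j)_{j=1}^m$ and $\beta=(\beta_j)_{j\in I_Q}$. It ranges near $\zeta^*=(\theta^*,0,1,\beta^*)$. For small $t$ put
\[
\ep_j=\Big(\frac{te^{\ell_j(0)}}{8n_j^2}\Big)^{\frac1{2n_j}},\qquad\ep_*=t^{\frac1{2n_*}},\qquad E_j(y)=\frac{V_j(x_j+\ep_jy)}{V_j(x_j)}-1 .
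\]
Let $F_j,c_j,\mm_j$ be given by Lemma \ref{lem-model} for $b_j=(\lambda_j,\beta_j)$ and $E_j$. Set $\nu_j(z)=\ep_j^{-2}F_j((z-x_j)/\ep_j)$ and $\nu_0=t\chi_0He^{\theta_0}$. Define $\cF(t,\zeta)$ by
\begin{gather*}
\cF_1=\theta-\sum_{l=0}^mT_l\nu_l,\qquad\cF_2=\Big(\frac{c_j}{8\pi\ep_j}\Big)_{j\in I_0},\\
\cF_3=\Big(\log\frac{\lambda_j^2e^{\ell_j(0)}}{V_j(x_j)}+\frac{\mm_j-8\pi n_j}{2\pi}\log\ep_j\Big)_{j=1}^m,\qquad\cF_4=\Big(\frac{c_j}{\ep_j^2}\Big)_{j\in I_Q}.
\end{gather*}
Every zero of $\cF$ gives a solution of \eqref{system}. Indeed, $c=0$ gives $F=8n^2\lambda^2|y|^{2n-2}(1+E)e^{\Gamma F}$. Since $\Gamma\nu_j(x+\ep y)=\Gamma F(y)-\frac\mm{2\pi}\log\ep$, the equation $\cF_3=0$ turns this into the last equation of \eqref{system}.

We write $A=O_1(a)$ if $A$, $t\partial_tA$ and $D_\zeta A$ are all $O(a)$. In this section $o(1)$ refers to $(t,\zeta)\to(0,\zeta^*)$. The coefficient $h$ enters only through $V_j$ and $\nu_0$. So the estimates below remain true if $h$ is replaced by $\tilde h\to h$ in $C^2$, with the coordinates, $\ep_j$ and $\zeta^*$ kept fixed.

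\begin{lem}\label{lem-outer}
The map $\cF$ is $C^1$, and
\[
\mm_j-8\pi n_j=O_1(\ep_*),\qquad\cF_1=\theta-\sum_j8\pi n_jT_j\delta_{x_j}+O_1(\ep_*).
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
Since $V\in C_c^2$, the map $(t,\zeta)\mapsto E\in Y$ is $C^1$, and pointwise $E=O_1(\min(1,\ep|y|))$. Therefore, in $Y$,
\begin{equation}\label{E-size}
E=O_1(\ep^{\min(1,n)})=O_1(\ep_*).
\end{equation}
So $\phi$ and $\mm-8\pi n$ are $O_1(\ep_*)$. On the support of $F$ we have $|y|\le C/\ep$, and \eqref{pot} gives $F=O_1(F_{b^*})$ pointwise.

Let $\psi$ be a cutoff equal to $1$ on $B_{r/4}$ and supported in $B_{r/2}$. By both estimates in \eqref{pot}, $(1-\psi)\nu_j$ is a $C^1$ function of $(t,\zeta)$ with values in $L^\infty$, and it is $O_1(\ep^{2n})=O_1(t)$. The $\mathcal B$-valued function $\hat T(z)=\psi(z)T_j\delta_z$ is smooth and compactly supported, and
\[
T_j(\psi\nu_j)=\mm\,T_j\delta_x+\int\big(\hat T(x+\ep y)-\hat T(x)\big)F(y)\,dA .
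\]
The last integral is $O_1\big(\int\min(1,\ep|y|)F_{b^*}\big)=O_1(\ep_*)$. Finally $T_0\nu_0=O_1(t)$.
\end{proof}

For $n>1$ the substitution $w=y^n$ (or $|w|=|y|^n$ in the radial case) gives
\begin{equation}\label{Phi}
\Phi(\beta):=\int F_{(1,\beta)}P=2\pi n\big(\Lambda J_n(\beta)+\re(Q\beta)\big).
\end{equation}
We define
\begin{align*}
\omega_j&=\ep^2,&\mathfrak a_j&=\tfrac1n\Phi(\beta^*)-\tfrac12\beta^*\cdot\nabla\Phi(\beta^*)&&\text{if }n>1,\\
\omega_j&=\ep^2|\log\ep|,&\mathfrak a_j&=4\pi\Lambda&&\text{if }n=1.
\end{align*}

\begin{lem}\label{lem-exp}
Assume $\nabla f^*(\bp)=0$.

{\rm(i)} If $n<1$, then $\mm-8\pi n=O_1(t)$. If $n\ge1$, then
\[
\mm-8\pi n=(\mathfrak a_j+o(1))\omega_j,\quad t\partial_t\mm=\Big(\frac{\mathfrak a_j}n+o(1)\Big)\omega_j,\quad D_{\theta,b}\mm=O(\omega_j),
\]
and $\partial_x\mm=O(\ep)$ for $n=1$.

{\rm(ii)} If $j\in I_Q$, then $\ep^{-2}c=O_1(1)$ and
\[
\ep^{-2}c\to\nabla\Phi(\beta^*),\qquad\partial_\beta(\ep^{-2}c)\to D^2\Phi(\beta^*),\qquad t\partial_t(\ep^{-2}c)\to0.
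\]

{\rm(iii)} If $n=1$, then $c/(8\pi\ep)-\nabla\log V(x)$ and its derivatives in $\log t,\theta,\lambda$ are $O(\ep)$. Its derivative in $x$ is $o(1)$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $n>1$ and $a=\nabla\log V(0)$, which is $o(1)$ by \eqref{normal}. Since $\sigma>2$, Taylor's formula and \eqref{normal} give, in $Y$,
\begin{gather*}
E=\ep a\cdot y+\ep^2P+o(\ep^2),\qquad\ep\partial_\ep E=\ep a\cdot y+2\ep^2P+o(\ep^2),\\
D_\theta E=\ep(D_\theta a)\cdot y+O(\ep^2).
\end{gather*}
Thus $\|E\|=o(\ep)$, and the $\mathcal R_i$ are $o(\ep^2)$ together with their derivatives in $\log t$ and $\zeta$. Linear functions do not contribute to the integrals in \eqref{first}, because $F_bZ_i$ is invariant under a non-trivial rotation. Now (i) and (ii) follow from $t\partial_t=\frac1{2n}\ep\partial_\ep$ and
\[
F_bZ_i=\partial_{\beta_i}F_b,\qquad F_bZ_0=-\tfrac12\lambda\partial_\lambda F_b,\qquad\int F_bP=\lambda^{2/n}\Phi(\beta/\lambda).
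\]

Let $n\le1$. By \eqref{E-size}, $\mathcal R_i=O_1(t)$. Since $F_bZ_0$ is radial, in $\int F_bZ_0E$ we may replace $E$ by $e(\ep|y|)$, where $e(s)$ is the mean of $V/V(x)-1$ over $\partial B_s(x)$. The functions $e$, $se'$ and $D_\theta e$ are $O(\min(1,s^2))$. The integral $\int F_{b^*}\min(1,\ep^2|y|^2)$ is $O(t)$ for $n<1$ and $O(\omega_j)$ for $n=1$. This gives (i) for $n<1$ and the bound on $D_{\theta,b}\mm$ for $n=1$.

For $n=1$ we have $\nabla\ell_j(0)=0$ by \eqref{KR}. Hence, as $s\to0$ and $\zeta\to\zeta^*$,
\[
e(s)=\big(\tfrac\Lambda4+o(1)\big)s^2,\qquad se'(s)=\big(\tfrac\Lambda2+o(1)\big)s^2 .
\]
Also $-F_bZ_0=8\lambda^2|y|^{-4}+O(|y|^{-6})$. Integrating over $1<|y|<1/\ep$, the rest being $O(\ep^2)$, gives the two expansions in (i). The bound on $\partial_x\mm$ follows from \eqref{E-size}. Finally, an integration by parts gives
\[
c=\frac\ep{V(x)}\int F_b(y)\nabla V(x+\ep y)\,dA+O_1(\ep^2).
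\]
Since $\int F_b=8\pi$ and $\int|y|F_b<\infty$, this implies (iii).
\end{proof}

\begin{lem}\label{lem-Phi}
If $j\in I_Q$ and $|Q|<|\Lambda|$, then $\Phi$ has exactly one critical point, and it is non-degenerate. Take it as $\beta^*$, and let $\beta^*=0$ for non-integer $n$. Then, for $n>1$,
\[
\mathfrak a_j=\frac{2\pi^2}{n\sin(\pi/n)}\,\Lambda\quad(n\ne2),\qquad\mathfrak a_j=\pi^2\,\Theta(|Q/\Lambda|)\,\Lambda\quad(n=2).
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
The function $J_n$ is smooth and radial, and $J_n(0)=\frac{\pi/n}{\sin(\pi/n)}$. It is the convolution of the subharmonic function $|w|^{2/n}$ with a positive kernel, so $\Delta J_n>0$. Hence $0$ is its only critical point and is non-degenerate. This settles $n\ne2$.

For $n=2$, convexity of $|w|$ gives $D^2J_2>0$ and $J_2(\beta)>|\beta|$. So $J_2(\beta)+\re(Q\beta/\Lambda)$ is strictly convex, positive and coercive. Its minimum is $\frac\pi2\Theta(|Q/\Lambda|)$.
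\end{proof}

Whenever (N2) holds, $\beta_j^*$ denotes this critical point.

\section{Pohozaev identities and the profile of bubbling solutions}\label{s-poh}

Let $u_k$ bubble at $\bp$. We pass to subsequences freely and omit $k$ where convenient. By Theorem \ref{thm-A}, $u_k\to-\infty$ locally uniformly away from $\bp$. Therefore $G\nu_k\to G\nu_*$ in $C^\kappa(M_0)$ and $t_k\to0$. Then \eqref{system} gives $\theta\to\theta^*$ in $\mathcal B$.

Fix $j$. If $n\ne1$, let $x_k=0$. If $n=1$, let $x_k\to0$ be a maximum point of $\Gamma\nu_j$ in $\overline B_r$. For scales $s_k\to0$ write
\begin{gather}
F_k(y)=s_k^2\nu_j(x_k+s_ky)=|y|^{2n-2}W_ke^{v_k},\qquad W_k=\frac{V(x_k+s_ky)}{V(x_k)},\notag\\
v_k=\Gamma F_k+a_k,\qquad a_k=\log\big(t_kV(x_k)\big)+\Big(2n-\frac{\mm_k}{2\pi}\Big)\log s_k,\label{ak}
\end{gather}
where $\mm_k=\int F_k\to8\pi n$. The following alternative is essentially that of \cite{kuo-lin,bt2}.

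\begin{lem}\label{lem-alt}
One can choose $s_k\to0$ and $R_0$ so that
\begin{equation}\label{decay}
|y|^{2n-2}e^{v_k}\le C|y|^{-2-3n/2}\quad\text{for }|y|\ge R_0,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(a)] $v_k\to U_b$ locally uniformly, for some $b$;
\item[(b)] $j\in I_Q$, $v_k\le C$ near $0$, and $F_k\rightharpoonup8\pi\sum_{i=1}^n\delta_{\xi_i}$ with distinct $\xi_i\ne0$.
\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof}]
Choose $s_k$ so that $\int_{|y|>1}F_k=\varsigma$, where $0<\varsigma\le\varsigma_0:=\frac14\min(1,n)$. We claim that $|y|^2F_k\le C_0$ for $|y|\ge2$. Otherwise $|y_k|^2F_k(y_k)\to\infty$ for some $|y_k|\ge2$. Then $s_ky_k\to0$, because $\nu_j\to0$ uniformly away from $0$. Rescaling by $|y_k|$ produces blowup in an annulus of mass at most $\varsigma_0$, contrary to Theorem \ref{thm-A}. By scale invariance, the constant $C_0$ found for $\varsigma_0$ serves for all smaller $\varsigma$.

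For $|y|\ge4$, split the next integral into $|y'|\le1$, $|y'-y|<\sqrt\varsigma|y|$ and the rest:
\[
y\cdot\nabla v_k=-\frac1{2\pi}\int\frac{y\cdot(y-y')}{|y-y'|^2}F_k(y')\,dA=-\frac{\mm_k}{2\pi}+O\big(\sqrt\varsigma+|y|^{-1}\big).
\]
Fix $\varsigma$ small and $R_0$ large so that this is at most $-7n/2$ for $|y|\ge R_0$. Since $v_k\le C$ on $|y|=R_0$, we obtain \eqref{decay}. In particular no mass escapes to infinity.

Apply Theorem \ref{thm-A} in larger and larger discs. If $v_k$ is locally bounded, Lemma \ref{lem-A} gives (a). Otherwise the mass $8\pi n$ concentrates on $S$. By \eqref{ak} and \eqref{decay}, $v_k$ has locally bounded oscillation off $S$, so the masses are those of Theorem \ref{thm-A}. If $0\in S$, then $0$ carries all the mass, which contradicts $\int_{|y|>1}F_k=\varsigma$. So $0\notin S$. This excludes $n=1$, by the choice of $x_k$, and gives (b).
\end{proof}

\begin{lem}\label{lem-poh}
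We have
\begin{equation}\label{poh0}
\mm_k\Big(n-\frac{\mm_k}{8\pi}\Big)+\int y\,\partial W_k\,|y|^{2n-2}e^{v_k}=0.
\end{equation}
If $n$ is an integer and $A_l=\int y^{-l}F_k$, then for $1\le l\le n$
\begin{equation}\label{pohl}
(n-l)A_l+\frac1{8\pi}\sum_{i=1}^{l-1}A_iA_{l-i}+\int y^{1-l}\,\partial W_k\,|y|^{2n-2}e^{v_k}=0.
\end{equation}
\end{lem}

\begin{proof}[\textbf{Proof}]
The function $y^{1-l}F_k$ has compact support and is $O(|y|^{2n-1-l})$ at $0$, so $\int\partial(y^{1-l}F_k)=0$. We have $\partial(y^{1-l}|y|^{2n-2})=(n-l)y^{-l}|y|^{2n-2}$. Moreover $\partial v_k=-\frac1{4\pi}y^{-1}*F_k$, and symmetrization gives
\[
\int y^{1-l}F_k\,\partial v_k=-\frac1{8\pi}\iint\frac{y^{1-l}-w^{1-l}}{y-w}F_k(y)F_k(w).
\]
The quotient equals $1$ for $l=0$, and $-\sum_{i=1}^{l-1}y^{-i}w^{i-l}$ for $l\ge1$.
\end{proof}

\begin{prop}\label{prop-apriori}
If a sequence bubbles at $\bp$, then $\bp$ is admissible. If {\rm(N2)} also holds, then for large $k$ the solution $u_k$ comes from a zero $(t_k,\zeta_k)$ of $\cF$, with $\zeta_k\to\zeta^*$.
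\end{prop}

\begin{proof}[\textbf{Proof}]
\textbf{Step 1.} If $n=1$, divide \eqref{pohl} by $s_k$ and let $k\to\infty$. We get $\nabla\ell_j(0)=0$. By \eqref{KR}, $\nabla f^*(\bp)=0$.

Let $j\in I_Q$ and $a=\partial\log V(0)$, which tends to $0$. By \eqref{normal},
\[
\partial W_k=s_kaW_k+s_k^2B_k,\qquad|B_k|\le C|y|,\qquad B_k\to\partial P=\tfrac14(\Lambda\bar y+Qy)
\]
locally uniformly. Hence the last integral in \eqref{pohl} equals
\[
s_kaA_{l-1}+s_k^2\int y^{1-l}B_k|y|^{2n-2}e^{v_k}.
\]
By Lemma \ref{lem-alt}, the $A_l$ and these integrals are bounded, and we may pass to the limit in them. Induction on $l$ gives $A_l=o(s_k)$ for $1\le l<n$. For $l=n$ the first term of \eqref{pohl} vanishes, while $A_iA_{n-i}$ and $s_kaA_{n-1}$ are $o(s_k^2)$. So the limit $\tilde\nu$ of $F_k$ satisfies
\begin{equation}\label{balance}
\int y^{-l}\,d\tilde\nu=0\quad(1\le l<n),\qquad\int y^{1-n}(\Lambda\bar y+Qy)\,d\tilde\nu=0.
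\end{equation}
For $n=2$ the last identity gives $|Q|\le|\Lambda|$. For $n\ge3$ we have $Q=0$. Thus $\bp$ is admissible.

In case (b), the first identities in \eqref{balance} and Newton's formulas show that all the $\xi_i^n$ are equal. The last identity then gives $\Lambda=0$ if $n\ge3$, and $Q=-\Lambda\bar\xi_1/\xi_1$ if $n=2$. Both contradict (N2).

\textbf{Step 2.} Assume (N2), so that (a) holds at every point, say with $b=(\lambda,\beta)$. By \eqref{poh0} and \eqref{decay}, $\mm_k-8\pi n=O(s_k^{\min(1,n)})$. Also $a_k\to\log(8n^2\lambda^2)$. So \eqref{ak} gives $(\ep/s_k)^{2n}\to\lambda^2$, where $\ep=\ep_j(t_k)$.

We may therefore take $s_k=\ep$. Then $\lambda=1$, and $F_k\to F_{(1,\beta)}$ in $X$ by \eqref{decay}. For $n=1$ the choice of $x_k$ gives $\beta=0$. For $j\in I_Q$ we have $\partial F_b/\partial\beta=-\frac1n\partial(y^{1-n}F_b)$. So the last identity in \eqref{balance} says $\nabla\Phi(\beta)=0$, and $\beta=\beta^*$.

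\textbf{Step 3.} It remains to arrange the orthogonality conditions. The matrix $(\int F_{b^*}Z_i^*Z_l^*)_{i,l=1,2}$ is invertible, so the inverse function theorem allows the following choices.
\begin{itemize}
\item For $n=1$, move $x_k$ by $o(\ep)$ so that $\int F_kZ_i^*=0$ for $i=1,2$.
\item For every $j$, define $\lambda_k\to1$ by $a_k=\log(8n^2\lambda_k^2)$. This is the equation $\cF_3=0$.
\item For $j\in I_Q$, choose $\beta_k\to\beta^*$ with $\int(F_k-F_{(\lambda_k,\beta_k)})Z_i^*=0$ for $i=1,2$.
\end{itemize}
Then $\phi=F_k-F_{b_k}$ tends to $0$ in $X$, and $(\phi,0)$ solves \eqref{model} with $E=W_k-1$. By uniqueness in Lemma \ref{lem-model}, $\cF(t_k,\zeta_k)=0$. Since this applies to every subsequence, it holds for all large $k$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{s-1}

Put $\omega(t)=t^{1/n_*}$ if $n_*>1$, and $\omega(t)=t|\log t|$ if $n_*=1$.

\begin{prop}\label{prop-curve}
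Let $\bp$ be admissible and assume {\rm(N1)} and {\rm(N2)}. There are $t_0>0$ and a ball $\mathcal U$ centered at $\zeta^*$ with the following properties.

{\rm(i)} For $0<t<t_0$, $\cF(t,\cdot)$ has exactly one zero $\zeta(t)$ in $\mathcal U$, and it is $C^1$ in $t$. The corresponding solution $u^t$, with parameter $\rho(t)$, bubbles at $\bp$ as $t\to0$.

{\rm(ii)} The solution $u^t$ is non-degenerate whenever $\rho'(t)\ne0$.

{\rm(iii)} As $t\to0$, $t\rho'(t)=(C_*\cL(\bp)+o(1))\omega(t)$, where $C_*>0$ depends only on $n_*$.

{\rm(iv)} Statements {\rm(i)} and {\rm(ii)} hold, with the same $t_0$ and $\mathcal U$, for all $\tilde h$ that are $C^2$-close to $h$ and have the same $1$-jets at the $p_j$. We have $\zeta(t)\to\zeta^*$ as $(t,\tilde h)\to(0,h)$. For fixed $t$, $\rho(t)$ is continuous in $\tilde h$ for the $C^\kappa$ norm.
\end{prop}

\begin{proof}[\textbf{Proof}]
\textbf{Step 1: existence and uniqueness of the zero.} Let $\mathcal A$ be the derivative at $(\theta^*,0)$ of
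\[
(\theta,x)\longmapsto\Big(\theta-\sum8\pi n_jT_j\delta_{x_j},\ \big(\nabla\log V_j(x_j)\big)_{j\in I_0}\Big).
\]
By \eqref{KR}, eliminating $\theta$ leaves $D^2f^*(\bp)$, so $\mathcal A$ is invertible. Group the variables as $(\theta,x)$, $\lambda$, $\beta$, and the equations as $(\cF_1,\cF_2)$, $\cF_3$, $\cF_4$. Lemmas \ref{lem-outer} and \ref{lem-exp} give
\[
D_\zeta\cF=\begin{pmatrix}\mathcal A&0&0\\O(1)&2I&0\\O(1)&O(1)&\operatorname{diag}\big(D^2\Phi_j(\beta_j^*)\big)\end{pmatrix}+o(1),
\]
as well as $\cF=o(1)$ and $t\partial_t\cF=o(1)$.

Let $\mathcal D$ be the block diagonal part, which is invertible by Lemma \ref{lem-Phi}. Use the norm $\|(\theta,x)\|+\epsilon_0|\lambda|+\epsilon_0^2|\beta|$, with $\epsilon_0$ small and fixed. Then $\zeta\mapsto\zeta-\mathcal D^{-1}\cF(t,\zeta)$ has Lipschitz constant at most $1/2$ on a small ball $\mathcal U$. For small $t$ it moves $\zeta^*$ by as little as we please. This yields a unique zero $\zeta(t)$, interior to $\mathcal U$ and tending to $\zeta^*$, and
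\begin{equation}\label{stab}
\|\zeta-\zeta(t)\|\le C\|\cF(t,\zeta)\|\quad\text{for }\zeta\in\mathcal U.
\end{equation}
The implicit function theorem shows that $\zeta(t)$ is $C^1$, with $t\zeta'(t)=o(1)$. This proves (i).

All of this is uniform for $\tilde h$ near $h$ in $C^2$. For such $\tilde h$, the equations $\cF_1=\cF_2=0$ give $\nabla f^*(x(t))=O(\ep_*)$. If the $1$-jets agree, $0$ is still a non-degenerate critical point of $f^*$. So $x(t)\to0$ and $u^t$ bubbles at $\bp$.

For $t$ in a compact subset of $(0,t_0)$, both $\cF$ and the total mass are defined for coefficients in a $C^\kappa$-neighborhood, and are Lipschitz in the coefficient for that norm. With \eqref{stab}, this gives the continuity stated in (iv).

\textbf{Step 2: non-degeneracy.} The argument is the same for $h$ and for $\tilde h$. Let $\Delta_g\varphi+He^u\varphi=0$ with $u=u^t$, so that $\varphi\in C^\kappa(M)$. Let $\bar\varphi$ be its mean. For small $\tau$, the function $u+\tau\varphi$ solves \eqref{r-equ} with the same $\rho$ and with coefficient
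\[
h_\tau=h(1+\tau\varphi)e^{-\tau\varphi}=h+O(\tau^2)\quad\text{in }C^\kappa .
\]
Its parameter $t$ is $t_\tau=te^{\tau\bar\varphi}$. Making the choices of Step 3 in the proof of Proposition \ref{prop-apriori}, we obtain $\zeta_\tau\to\zeta(t)$ such that $(t_\tau,\zeta_\tau)$ is a zero of the map $\cF$ for $h_\tau$.

For the original coefficient, therefore, $\cF(t_\tau,\zeta_\tau)=O(\tau^2)$. By \eqref{stab}, $\zeta_\tau=\zeta(t_\tau)+O(\tau^2)$. Comparing total masses gives $\rho(t)=\rho(t_\tau)+O(\tau^2)$. If $\rho'(t)\ne0$, then $\bar\varphi=0$, and so $\zeta_\tau-\zeta(t)=O(\tau^2)$. The $\theta_0$-component of this difference is $\tau\varphi|_{M_0}$. Thus $\varphi=0$ on $M_0$, and $\varphi\equiv0$ by unique continuation.

\textbf{Step 3: the derivative of $\rho$.} The derivatives of $\cF_1,\cF_2$ in $\log t,\lambda,\beta$ are $O(\ep_*)$. Differentiating these two equations along the curve therefore gives $tx'(t)=O(\ep_*)$. Since $\rho=\sum\mm_j+O_1(t)$ and $t\zeta'=o(1)$, Lemma \ref{lem-exp}(i) yields
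\[
t\rho'(t)=\sum_{n_j\ge1}\Big(\frac{\mathfrak a_j}{n_j}+o(1)\Big)\omega_j+O(t^{1/2}\ep_*)+O(t).
\]
The last two terms, and the terms with $n_j<n_*$, are $o(\omega)$. By Lemma \ref{lem-Phi} we obtain (iii), with
\[
C_*=\frac{2\pi^2(8n_*^2)^{-1/n_*}}{n_*^2\sin(\pi/n_*)}\quad(n_*>1),\qquad C_*=\frac\pi4\quad(n_*=1).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-1}}]
The first assertion is in Proposition \ref{prop-apriori}. Under (N1)--(N3), Proposition \ref{prop-curve} shows that for small $t$ the derivative $\rho'(t)$ has the sign of $\cL(\bp)$, that $\rho(t)\to\rho_*$, and that $u^t$ is non-degenerate. Inverting $t\mapsto\rho(t)$ defines $v_\rho$. By Proposition \ref{prop-apriori}, every sequence bubbling at $\bp$ equals $u^{t_k}$ for large $k$, with $t_k\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{s-2}

We shall replace a quantized blowup point with $n_j=n$ by $n$ regular points $z_1,\dots,z_n$ near it. This does not change $\rho_*$. The function $f^*$ of the new configuration is the sum of a term that is regular as the $z_i\to0$ and of
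\[
\Pi=(2n-2)\sum_i\log|z_i|-4\sum_{i<l}\log|z_i-z_l| .
\]
As in \eqref{KR}, its gradient in $z_i$ is $\nabla_{z_i}\Pi+\nabla\log V_j(z_i)$, where $\theta$ is generated by the point masses of the new configuration.

Write $z_i=w\varpi^ie^{\tau_i}$, with $\varpi=e^{2\pi\mathrm i/n}$, $w\in\C\setminus\{0\}$ and $\sum\tau_i=0$. Then
\begin{equation}\label{polygon}
\begin{split}
\Pi&=-4\sum_{i<l}\log\Big|2\sinh\Big(\frac{\tau_i-\tau_l}2+\frac{\pi\mathrm i(i-l)}n\Big)\Big|\\
&=\text{const}-\frac12\re\sum_{i<l}\frac{(\tau_i-\tau_l)^2}{\sin^2(\pi(i-l)/n)}+O(|\tau|^3).
\end{split}
\end{equation}
So $\Pi$ does not depend on $w$, and $\tau=0$ is a non-degenerate critical point in $\tau$. Note also that if $|Q_j|=|\Lambda_j|$, there is a unit vector $e_j$ such that $\nabla P_j$ vanishes at every $se_j\varpi^i$, $s\in\mathbb R$. Indeed $P_j$ is degenerate for $n=2$, and zero for $n\ge3$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-2}}]
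Fix a metric $d$ for weak convergence. Let $\mathcal O_k$ be the set of positive $C^2$ coefficients for which, for some $\rho$, there are $k$ distinct non-degenerate solutions with $d(\nu,\nu_*)<1/k$. By the implicit function theorem, $\mathcal O_k$ is open for the $C^0$ norm. By Baire's theorem it suffices to show that $\mathcal O_k\cap\mathcal H$ is dense in $\mathcal H$.

So let $h\in\mathcal H$ and $\eta>0$ be small. It is enough to find $\tilde h\in\mathcal O_k$ with the same $1$-jets as $h$ at the $p_j$ and $\|\log(\tilde h/h)\|_{C^2}\le C\eta$. Indeed, we can then restore the $2$-jets by adding to $\log\tilde h$ quadratic polynomials multiplied by $\chi_j(z/s)$. This correction is $O(\eta)$ in $C^2$ and $O(s^2)$ in $C^0$.

\smallskip
\textbf{Case 1: (N1) or (N2) fails.} Let $I'=\{j\in I_Q:|Q_j|=|\Lambda_j|\}$, with $e_j$ as above for $j\in I'$. If $I'\ne\emptyset$, put $e_j=0$ for $j\in I_0$. Otherwise let $(e_j)_{j\in I_0}$ be a non-zero null vector of $D^2f^*(\bp)$. Let $I''=\{j\in I_0:e_j=0\}$. By adding small multiples of $\chi_j|z|^2$ to $\log h$ for $j\in I''$, we make the $I''$-block of $D^2f^*$ invertible. The vector $(e_j)_{j\in I_0}$ stays in the kernel.

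For small $s>0$ form a configuration $\bp^s$ as follows:
\begin{itemize}
\item for $j\in I'$, replace $p_j$ by the $n_j$ regular points $se_j\varpi^i$;
\item for $j\in I_0\setminus I''$, replace $p_j$ by $se_j$;
\item for $j\in I''$, replace $p_j$ by a nearby point $x_j(s)$.
\end{itemize}
The vertices of each polygon add up to zero, so the polygons change $\theta$ by $O(s^2)$. The implicit function theorem gives $x_j(s)=o(s)$ for which the gradient of the new $f^*$ in the variables $x_j$, $j\in I''$, vanishes. At the other regular points the gradient is $o(s)$. At $se_j$, $j\in I_0\setminus I''$, this follows from the choice of the null vector. At the vertices it follows from \eqref{polygon} and \eqref{normal}.

We cancel these gradients by adding to $\log h$ affine functions, cut off in discs of radius a small multiple of $s$ around those points. The $C^2$ norm of this change is $o(1)$. Do this for $2k$ small and well separated values of $s$, so that the supports are disjoint. We obtain $2k$ distinct admissible configurations. Their limit measures are within $1/k$ of $\nu_*$, and they satisfy (N2) by continuity.

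Finally, add to $\log h$ small cut-off multiples of $|z-z'|^2$ at the finitely many points $z'$ of these configurations. Each Hessian determinant is a non-zero polynomial in the multiples. Each $\cL$ is strictly increasing in the $\Lambda_j$ of a strongest point. So a generic choice gives (N1) and (N3) for all $2k$ configurations. For $k$ of them $\cL$ has the same sign. Theorem \ref{thm-1}, applied to each of these with a common $\rho$ close to $\rho_*$, shows that the new coefficient lies in $\mathcal O_k$.

\smallskip
\textbf{Case 2: (N1) and (N2) hold, and $\cL(\bp)=0$.} Fix $j$ with $n_j=n_*$. For $1\le i\le k+1$ define
\[
\log h^{(i)}=\log h+\eta\chi_j(z)|z|^2+2\eta\sum_{l=2}^i(-1)^{l+1}\chi_j(z/s_l)|z|^2,
\]
with $s_1=1$ and $s_{l+1}<s_l/4$. At any point at most one cutoff is non-constant, so $\|\log(h^{(i)}/h)\|_{C^2}\le C\eta$. For $h^{(i)}$, conditions (N1) and (N2) hold and $\cL$ has the sign $(-1)^{i+1}$.

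By Proposition \ref{prop-curve}(iv), all the $h^{(i)}$ have curves $u^t$ defined on $(0,t_0)$. If $\eta$ and $t_0$ are small, $d(\nu,\nu_*)<1/k$ along these curves. By Theorem \ref{thm-1}, for $h^{(i)}$ the difference $\rho(t)-\rho_*$ has the sign $(-1)^{i+1}$ when $t$ is small.

Choose inductively $t_i<t_{i-1}$ with this sign. Then choose $s_{i+1}$ so small that the signs at $t_1,\dots,t_i$ are the same for $h^{(i+1)}$. This is possible because $h^{(i+1)}-h^{(i)}=O(s_{i+1})$ in $C^1$. For $\tilde h=h^{(k+1)}$ the function $\rho(t)-\rho_*$ changes sign in each interval $(t_{i+1},t_i)$, $1\le i\le k$. By Sard's theorem, some regular value of $\rho(t)$ near $\rho_*$ is attained in all of them. By Proposition \ref{prop-curve}(ii), $\tilde h\in\mathcal O_k$.
\end{proof}

\section{Proofs of Theorems \ref{thm-3}, \ref{thm-4} and \ref{thm-5}}\label{s-3}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-3}}]
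In the two cases listed, $L\ne0$ implies (N2) and (N3), so Theorem \ref{thm-1} applies.

In every other case we may renumber so that $1\in I_Q$ and either $n_1=2$, or $n_l\ge n_1$ for some $l\ne1$. Write $n=n_1$. The $2$-jets of the $\ell_j$ can be prescribed freely through $h$. Choose a smooth $h$ such that:
\begin{itemize}
\item $\nabla f^*(\bp)=0$ and (N1) holds;
\item $\Lambda_j>0$ and $Q_j=0$ for $j\ne1$;
\item $\Lambda_1=Q_1=1$ if $n=2$, and $\Lambda_1=0$ if $n\ge3$.
\end{itemize}
Then $L(\bp)>0$. We now modify $h$ near $p_1$ without changing its $2$-jet.

Replace $p_1$ by the points $z_i=w\varpi^ie^{\tau_i}$. The new function $f^*$ is
\[
\Psi(w,\tau,x)=\Pi(\tau)+S(z_1,\dots,z_n,x),
\]
where $S$ is smooth and symmetric in the $z_i$, and $S(0,x)$ is the old $f^*(x)$ up to a constant. So $\Psi$ is smooth across $w=0$. By \eqref{polygon} and (N1), the equations $\nabla_{\tau,x}\Psi=0$ have a unique small solution $(\tau,x)(w)$, and it is smooth. The function $\psi(w)=\Psi(w,\tau(w),x(w))$ satisfies $\psi(\varpi w)=\psi(w)$.

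At $\tau=0$, $x=0$ we have $\nabla_{z_i}S=\nabla\ell_1(z_i)+O(|w|^2)$ and $\nabla_{\tau,x}\Psi=O(|w|^2)$. Hence $(\tau,x)(w)=O(|w|^2)$ and
\[
\psi(w)=\psi(0)+nP_1(w)+O(|w|^3).
\]
Let $g_d$ be a $\varpi$-invariant homogeneous polynomial of degree $d\ge3$, possibly zero. Adding $g_d+O(|z|^{d+1})$ to $\log h$ near $p_1$ changes $\psi$ by $ng_d(w)+O(|w|^{d+1})$. By induction on $d$ and Borel's lemma, we can therefore arrange that $\psi-\psi(0)-nP_1$ vanishes to infinite order at $0$.

Let $\bp^k$, for large $k$, be the configuration corresponding to $w=2^{-k}e_1$, and let $z_i^k$ be its vertices. The gradient of $\Psi$ in $x$ vanishes there. Its gradient $a_{k,i}$ in $z_i$ decays faster than every power of $2^{-k}$. Add to $\log h$ the functions
\[
-a_{k,i}\cdot(z-z_i^k)+\eta_k|z-z_i^k|^2,\qquad0<\eta_k<e^{-k^2},
\]
cut off in disjoint discs of radius $c2^{-k}$ around the $z_i^k$. Their sum is smooth and vanishes to infinite order at $p_1$.

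Now every $\bp^k$ is admissible and satisfies (N2). Its Hessian determinant is a polynomial in $\eta_k$. The leading coefficient is a non-zero multiple of the determinant of the $x$-block, which does not vanish. So we may choose $\eta_k$ to obtain (N1). Moreover $\Lambda>0$ at all the strongest points of $\bp^k$, so $\cL(\bp^k)>0$.

By Theorem \ref{thm-1}, if $\rho_k>\rho_*$ is close enough to $\rho_*$, there are two distinct solutions whose measures are within $1/k$ of the limit measures of $\bp^k$ and $\bp^{k+1}$ respectively. Both sequences bubble at $\bp$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-4}}]
Here $n_1=n_2=5$. Use stereographic coordinates, and let $\log h$ be a polynomial in the height function. Then the $\ell_j$ are radial. By Hermite interpolation we may require
\[
\ell_1=\tfrac14|z|^2+O(|z|^4),\qquad\ell_2=-a|z|^4+O(|z|^6),
\]
with $a>0$. Then $L(\bp)=1$, $\ep_1=\ep_2=:\ep$, $\beta_1^*=0$ and $\mathfrak a_1>0$. For real $\beta$ set
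\[
\Phi^\sharp(\beta)=\int F_{(1,\beta)}\Big(\frac{\mathfrak a_1}4|y|^2-a|y|^4\Big).
\]
This function is even and real-analytic, and tends to $-\infty$ as $\beta\to\infty$. Fix $a$ so small that $0$ is a strict local minimum. Then $(\Phi^\sharp)'$ changes sign at an isolated zero $\beta_2^*>0$.

Omit the equation $c_2=0$ at $p_2$, and treat $\beta_2$ as a real parameter in a small interval around $\beta_2^*$. The contraction argument of Proposition \ref{prop-curve} solves the remaining equations, continuously in $\beta_2$. Uniformly in $\beta_2$, we have $(\theta,\lambda,\beta_1)\to(\theta^*,1,0)$ as $t\to0$. By uniqueness, the solution is invariant under $z\mapsto e^{2\pi\mathrm i/5}z$ and $z\mapsto\bar z$. In particular the second component of $c_2$ vanishes.

Since $P_2=0$, Lemma \ref{lem-exp} shows that the total mass is $\rho=\rho_*+(\mathfrak a_1+o(1))\ep^2$. In the disc $B_r$ at $p_2$ we have $\Delta_g(\theta_2-\theta_2^*)=\rho-\rho_*$. A harmonic function with the fivefold symmetry is constant up to $O(|z|^5)$. Hence
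\[
\frac{V_2(z)}{V_2(0)}-1=\frac{\rho-\rho_*}4|z|^2-a|z|^4+O(\ep^2|z|^4+|z|^5).
\]
As $\sigma=6$, this gives $E_2=\ep^4(\frac{\mathfrak a_1}4|y|^2-a|y|^4)+o(\ep^4)$ in $Y$. By \eqref{first}, the first component of $c_2$ is $\ep^4\big((\Phi^\sharp)'(\beta_2)+o(1)\big)$.

By the intermediate value theorem, for each small $t$ this component vanishes at some $\beta_2$ near $\beta_2^*$. We obtain solutions that bubble at $\bp$ and are not rotationally symmetric. Their rotations form a circle of solutions with the same $\rho$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-5}}]
With $t=\rho/\int_\Omega he^v\,dA$, the measure of a solution of \eqref{d-equ} again satisfies $\nu=tHe^{G\nu}$. So \eqref{system} is unchanged, with $M_0$ now including $\partial\Omega$. Only two steps need a comment.

At the start of Section \ref{s-poh} we need convergence of $\theta_0$ up to $\partial\Omega$. The interior argument gives $t_k\to0$. The mass of $\nu_k$ near $\partial\Omega$ tends to zero, so the Brezis--Merle inequality \cite[Theorem 1]{bm} bounds $e^{G\nu_k}$ in $L^2$ there. Hence $\nu_k\to0$ in $L^2$ near $\partial\Omega$, and the convergence follows.

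In Step 2 of the proof of Proposition \ref{prop-curve}, subtract from an element of the kernel its $\nu$-average. The resulting $\varphi$ solves $\Delta\varphi+\nu\varphi=0$, is constant on $\partial\Omega$, and satisfies $\int\varphi\,d\nu=0$. The argument then applies with $\bar\varphi$ denoting the boundary value.
\end{proof}

\end{document}
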